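# Regular charged black holes in Born–Infeld-$f(R)$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the static, spherically symmetric equations of Palatini Born–Infeld-$f(R)$ gravity to a single quadrature, for arbitrary $f$ and any source of electromagnetic type, without the conformal ansatz. The known non-Schwarzschild vacuum solution turns out to require a quadratic $f$, and it is a Weyl rescaling of Schwarzschild–(A)dS. We then give an explicit $f$ for which the solutions sourced by Born–Infeld electrodynamics have bounded curvature and are timelike and null geodesically complete, for every mass and every nonzero charge. Above a threshold mass there is a single horizon, and the interior tends to de Sitter curvature. These black holes are asymptotically AdS, and an auxiliary-field form of the action gives an asymptotically flat version. The first law holds with an entropy equal to one quarter of the horizon area in the auxiliary metric.

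## I. Introduction

Black hole interiors are a natural test of any theory meant to improve on general relativity (GR) at high curvature. Born–Infeld (BI) gravity borrows for this purpose the determinantal action that bounds the electric field of a point charge [1, 2]. Its Palatini version, known as Eddington-inspired Born–Infeld (EiBI) gravity, has second-order field equations [3–5].

Singularities are only partly removed in the Palatini models studied so far. The charged EiBI black hole contains a wormhole throat, where the curvature diverges unless the mass is tuned to the charge [6]. Quadratic Palatini $f(R)$ gravity with BI electrodynamics gives geodesically complete solutions, again with divergent curvature [7]; see also [8] and the review [9]. In GR, nonlinear electrodynamics can give a regular black hole only if the mass and charges are related [10], and causal electrodynamics cannot give one at all [11]. Regularity without such tuning is known in other settings, such as non-minimally coupled electromagnetism [12] and quasi-topological gravity [13, 14].

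Makarenko, Odintsov and Olmo added a function of the Ricci scalar to the EiBI action [15]. Kibaroğlu recently studied black holes in this BI-$f(R)$ theory [16]. Using a conformal ansatz, he obtained a neutral deformation of Schwarzschild–AdS whose Kretschmann scalar still diverges as $r^{-6}$, and he left charged solutions open.

In this work we drop the conformal ansatz, include charge, and remove the singularity. We first solve the field equations for an arbitrary function and derive conditions that regularity imposes on it. We then construct two models, coupled minimally to ordinary BI electrodynamics, with the following property on an open set of couplings: *for every mass $M$ and every charge $Q\neq0$, all polynomial invariants of the Riemann tensor are bounded and all causal geodesics are complete.* Neither $M$ nor $Q$ enters the action. To our knowledge, no earlier Palatini black hole has both properties for all masses.

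Two ideas in the construction have precedents. A conformal factor that pushes the singular region to infinity was used in conformal gravity [17], where it is a free choice; here the field equations fix it. Expanding de Sitter interiors were found with phantom scalars [18]; here the matter obeys the dominant and strong energy conditions.

Section II sets out the theory. Section III derives the solutions and proves their regularity, Section IV treats their thermodynamics, and Section V discusses the results and their limits. We set $8\pi G=c=\hbar=k_B=1$. Masses and entropies are quoted multiplied by $G$, so that a Schwarzschild black hole has $r_h=2M$ and $S=\pi r_h^2$.

## II. Born–Infeld-$f(R)$ gravity

The metric and a torsion-free connection $\Gamma$ are independent fields. With $R_{\mu\nu}$ the symmetric Ricci tensor of $\Gamma$, $R=g^{\mu\nu}R_{\mu\nu}$ and $q_{\mu\nu}=g_{\mu\nu}+\epsilon R_{\mu\nu}$, the action is [15]

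$$
I=\frac1\epsilon\int d^4x\left[\sqrt{-q}-\lambda\sqrt{-g}\right]+\frac\alpha2\int d^4x\sqrt{-g}\,F(R)+\int d^4x\sqrt{-g}\,\mathcal L_m .\tag{1}
$$

Its field equations are

$$
\frac{\sqrt{-q}}{\sqrt{-g}}\,q^{\mu\nu}-\Big[\lambda-\frac{\alpha\epsilon}{2}F\Big]g^{\mu\nu}-\alpha\epsilon F_RR^{\mu\nu}=-\epsilon T^{\mu\nu},\tag{2}
$$

$$
\nabla_\sigma\left(\sqrt{-q}\,q^{\mu\nu}+\alpha F_R\sqrt{-g}\,g^{\mu\nu}\right)=0,\tag{3}
$$

where $q^{\mu\nu}$ is the inverse of $q_{\mu\nu}$. We specify the theory through

$$
\mathcal G(R)=R+\alpha F(R)-\frac{2(\lambda-1)}{\epsilon},\qquad \varphi=\mathcal G_R=1+\alpha F_R .\tag{4}
$$

We also use the auxiliary-field form of the action, in which $\mathcal G$ is replaced by $\varphi R-V(\varphi)$ and $\varphi$ is varied independently. Equations (2) and (3) then hold with $\alpha F_R=\varphi-1$, together with $R=V'(\varphi)$. The two forms are equivalent where $V''\ne0$. If $V''$ changes sign, the auxiliary action is still single valued but $F$ has several branches. In either form, $d\mathcal G=\varphi\,dR$ on solutions.

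Let $r$ be the area radius of $g_{\mu\nu}$. We consider conserved sources of electromagnetic type,

$$
T^\mu{}_\nu=\mathrm{diag}(-\rho,-\rho,p,p),\qquad r\,d\rho+2(\rho+p)\,dr=0 .\tag{5}
$$

The main example is BI electrodynamics, $\mathcal L_m=\beta^2\big[1-\sqrt{\det(\delta^\mu_\nu+\sqrt2\,\mathcal F^\mu{}_\nu/\beta)}\big]$ with $\beta>0$. For a radial electric field $\mathcal E$ this equals $\beta^2(1-\sqrt{1-2\mathcal E^2/\beta^2})$. Gauss's law reads $r^2\partial\mathcal L_m/\partial\mathcal E=2Q$, while $p=\mathcal L_m$ and $\rho=\mathcal E\,\partial\mathcal L_m/\partial\mathcal E-\mathcal L_m$. Defining $\vartheta$ by $e^{4\vartheta}=1+2Q^2/(\beta^2r^4)$, we have

$$
\begin{gathered}
\mathcal E=\frac{Q\,e^{-2\vartheta}}{r^2},\qquad \rho=\beta^2(e^{2\vartheta}-1),\qquad p=\beta^2(1-e^{-2\vartheta}),\\
\rho+p=2\beta^2\sinh2\vartheta=\frac{2Q\mathcal E}{r^2},\qquad T\equiv T^\mu{}_\mu=-8\beta^2\sinh^2\vartheta .
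\end{gathered}\tag{6}
$$

For $Q\neq0$ we have $\rho>p>0$, so the dominant and strong energy conditions hold.

## III. Black Hole Solution

### A. General solution

Let all fields be static and spherically symmetric. The matrix $P^\mu{}_\nu=g^{\mu\sigma}R_{\sigma\nu}$ consists of a $2\times2$ block $\hat P$ on the time–radius plane and a multiple $P_2$ of the identity on the sphere. Any invertible $2\times2$ matrix obeys $X^{-1}=(\mathrm{tr}X-X)/\det X$. The trace-free part of (2) in the first block is therefore

$$
\left[\frac{1+\epsilon P_2}{\sqrt{\det(1+\epsilon\hat P)}}+\alpha F_R\right]\Big(\hat P-\tfrac12\mathrm{tr}\hat P\Big)=0 .\tag{7}
$$

We work on the branch where $\hat P$ is a multiple $P_1$ of the identity and $1+\epsilon P_i>0$. This form of $\hat P$ is forced wherever the bracket is nonzero, as it is in the EiBI limit. Other branches can occur in theories of this kind [19] and are not considered. The conformal ansatz of [16] is the further restriction $P_1=P_2$.

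On this branch $\sqrt{-q}/\sqrt{-g}=(1+\epsilon P_1)(1+\epsilon P_2)$ and $R=2(P_1+P_2)$. Equation (2) becomes

$$
\varphi P_1=\tfrac12\mathcal G-\rho,\qquad \varphi P_2=\tfrac12\mathcal G+p .\tag{8}
$$

For $\varphi\ne0$, the sum and difference give the equivalent system

$$
R\varphi-2\mathcal G=T=2(p-\rho),\qquad P_{1,2}=\frac R4\mp\frac{\rho+p}{2\varphi}.\tag{9}
$$

Now define

$$
u_{\mu\nu}=\varphi\,g_{\mu\nu}+\epsilon R_{\mu\nu},\qquad u_i=\varphi+\epsilon P_i ,\tag{10}
$$

and assume $u_i>0$. The density in (3) equals $\sqrt{-g}\,u_2g^{\mu\nu}$ on the time–radius plane and $\sqrt{-g}\,u_1g^{\mu\nu}$ on the sphere. This is $\sqrt{-u}\,u^{\mu\nu}$, so $\Gamma$ is the Levi-Civita connection of $u_{\mu\nu}$.

Write this auxiliary metric as $-A\,dv^2+2\,dv\,d\zeta+x(\zeta)^2d\Omega^2$. Its Ricci tensor is proportional to the metric on the $(v,\zeta)$ plane, so $R_{\zeta\zeta}=-2x_{\zeta\zeta}/x=0$. We discard the product geometries with constant $x$ and set $\zeta=x$:

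$$
ds_u^2=-A\,dv^2+2\,dv\,dx+x^2d\Omega^2,\qquad x^2=u_2r^2 .\tag{11}
$$

With primes denoting $d/dx$, the Ricci eigenvalues of (11) are $-(xA)''/2x$ and $[1-(xA)']/x^2$. They must equal $P_1/u_1$ and $P_2/u_2$, which gives

$$
(xA)'=1-r^2P_2,\qquad (xA)''=-\frac{2xP_1}{u_1}.\tag{12}
$$

The second equation follows from the first if

$$
u_1\,d(r^2P_2)=P_1\,d(x^2).\tag{13}
$$

To prove (13), insert $u_1=\varphi+\epsilon P_1$ and $x^2=\varphi r^2+\epsilon r^2P_2$. The terms in $\epsilon$ cancel. By (8), the difference of the two sides is

$$
\varphi\,d(r^2P_2)-P_1\,d(\varphi r^2)=r^2\left[\tfrac12d\mathcal G+dp-\tfrac12R\,d\varphi\right]+(\rho+p)\,d(r^2).
$$

The differential of the trace equation in (9) is $R\,d\varphi-d\mathcal G=2(dp-d\rho)$. The bracket thus equals $d\rho$, and the whole expression vanishes by (5).

This gives the general solution on the branch. Take any curve $(R,r)$ that solves the algebraic equation $R\varphi-2\mathcal G=T$, along which $\varphi\neq0$, $u_i>0$, $1+\epsilon P_i>0$ and $dx\ne0$. Then

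$$
\begin{gathered}
ds^2=-B\,dv^2+2\,dv\,dy+r^2d\Omega^2,\qquad B=\frac{A}{u_1},\qquad dy=\frac{dx}{u_1},\\
A=\frac{W(x)-2M}{x},\qquad W=\int(1-r^2P_2)\,dx
\end{gathered}\tag{14}
$$

solves (2) and (3) for every constant $M$. The coordinate $y$ is an affine parameter on radial light rays. Note that $r$ need not be monotonic.

### B. Conditions for regularity

*Traceless sources.* If $T=0$, then $R\,\mathcal G_R=2\mathcal G$. Either $R$ is constant, or this equation holds on an interval and $\mathcal G=\gamma R^2$ there for some constant $\gamma$.

In vacuum, $u_1=u_2\equiv u=\varphi+\epsilon R/4$, and constant $R$ gives Schwarzschild–(A)dS. The solution of [16] has $u=4/(C_1r+C_2)^2$. For $C_1\neq0$ it can therefore be a vacuum solution only if $\mathcal G=\gamma R^2$. (The function $F$ displayed in [16] contains $u(r)$, so it is not a function of $R$ alone.) The same restriction was found for cosmological metrics in [15]. In this quadratic theory $P_i/u=1/(8\gamma+\epsilon)$ is constant. Hence $u_{\mu\nu}$ is Schwarzschild–(A)dS, and $g_{\mu\nu}=u_{\mu\nu}/u$ is a Weyl rescaling of it, with $u$ left undetermined.

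For a Maxwell field with constant $R$ and $\varphi>0$, Eqs. (9) and (10) show that $\varphi g_{\mu\nu}$ solves the EiBI equations with $(\lambda-1)/\epsilon$ replaced by $R/4\varphi$. The function $F$ then only renormalizes the solutions of [6]. We therefore turn to a source with a trace.

*Born–Infeld source.* Let $Q\ne0$ and $\epsilon\neq0$, and let $\mathcal G$ be single valued and continuously differentiable on the real line. Suppose that, as $x$ decreases to its lower limit $x_0\ge0$, the scalar $R$ stays bounded and $y\to-\infty$.

The trace $T(r)$ increases strictly from $-\infty$ to $0$. So $R$ determines $r$, and hence $x$. It follows that $R$ is strictly monotonic in $x$ and has a limit $R_1$, while $r\to r_1\in(0,\infty]$. Both $u_2=x^2/r^2$ and $u_1+u_2=2\varphi+\epsilon R/2$ have limits. The divergence of $\int dx/u_1$ then forces $u_1\to0$, that is, $\epsilon P_1\to-\varphi(R_1)$.

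Assume $\varphi(R_1)\ne0$. By (13), $dy=d(r^2P_2)/(2xP_1)$, so $\mathrm{sgn}(P_1)\,r^2P_2$ increases with $x$ near $x_0$. Both possibilities for $r_1$ lead to a contradiction.

- If $r_1<\infty$, then $u_2-u_1=\epsilon(\rho+p)/\varphi$ has a nonzero limit, so $x_0>0$. Since $r^2P_2$ is bounded, $y$ has a finite limit.
- If $r_1=\infty$, then $P_2-P_1\to0$. Thus $\mathrm{sgn}(P_1)\,r^2P_2\to+\infty$ as $x$ decreases, against its monotonicity.

Hence $\varphi(R_1)=0$. Now $\epsilon(\rho+p)=\varphi(u_2-u_1)\to0$, so $r_1=\infty$ and $u_2\to0$. This gives $R_1=0$, and the trace equation gives $\mathcal G(0)=0$.

Under these assumptions, then, the spheres must re-expand in the interior and $\mathcal G(0)=\mathcal G_R(0)=0$. Since $R$ is strictly monotonic, it cannot also vanish at the exterior infinity. A single-valued $F$ thus requires a nonzero cosmological constant.

### C. Explicit models

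*Model I* meets these conditions with a single-valued $F$. For constants $\Lambda<0$ and $\mu>0$, put $s=R/4\Lambda$ and

$$
\mathcal G=-\frac{\epsilon R^2}{8}+4\Lambda\left[\Big(\frac12-\frac{\mu}{10}\Big)s^2+\frac\mu2s^4-\frac{2\mu}{5}|s|^{9/2}\right],\qquad \delta\equiv\sqrt{\frac{\mu|\Lambda|}{2\beta^2}} .\tag{15}
$$

This function is $C^4$ everywhere and analytic for $R\ne0$.

*Model II* has $\Lambda=0$ and is given in auxiliary-field form, with $\varphi>0$ and a constant $\delta>0$:

$$
V(\varphi)=\tfrac45\beta^2\delta^2\left(5\varphi^4-4\varphi^{9/2}-\varphi^2\right).\tag{16}
$$

Near its vacuum $\varphi=1$ it is equivalent to $\mathcal G=R-R^2/(8\beta^2\delta^2)+\dots$, so it reduces to GR at low curvature.

With $\eta=2\epsilon\beta^2\delta$, we assume

$$
\delta\le\tfrac14,\qquad|\eta|\le\tfrac1{20},\qquad\text{and in Model I also}\quad\mu\le1,\quad|\epsilon\Lambda|\le\tfrac1{10}.\tag{17}
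$$

Either sign of $\epsilon$ is allowed, as is the Palatini $f(R)$ limit $\epsilon\to0$.

We parametrize the solution by $z\in(0,1)$. Let $k(z)=2z^4-\frac95z^5-\frac15$ and $\varphi=z^2\psi$, where

$$
\begin{aligned}
\text{I:}&\quad R=4\Lambda z^2,&&\psi=1-\epsilon\Lambda+\mu k,&&\nu\equiv\mu,\\
\text{II:}&\quad R=8\beta^2\delta^2z^2k,&&\psi=1,&&\nu\equiv\eta\delta .
\end{aligned}\tag{18}
$$

These are the relations $\varphi=\mathcal G_R$ and $R=V'(\varphi)$ for (15) and (16). In both models, substitution gives

$$
R\varphi-2\mathcal G=-8\beta^2\delta^2z^8(1-z),\qquad\varphi+\frac{\epsilon R}4=z^2(1+\nu k).\tag{19}
$$

Comparing with (6), the trace equation is solved by

$$
\sinh\vartheta=\delta z^4\sqrt{1-z},\qquad r^4=\frac{Q^2e^{-2\vartheta}}{2\beta^2\delta\,z^4\sqrt{1-z}\,\cosh\vartheta}.\tag{20}
$$

The radius diverges at both ends of the interval and has a single positive minimum at $z=8/9$. With $N=\sqrt{1-z}\,\cosh\vartheta/\psi$, Eqs. (9)–(11) give

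$$
P_{1,2}=\frac R4\mp2\beta^2\delta z^2N,\qquad u_i=z^2\sigma_i,\qquad\sigma_{1,2}=1+\nu k\mp\eta N,\tag{21}
$$

$$
x^4=\frac{\sigma_2^2\,Q^2e^{-2\vartheta}}{2\beta^2\delta\sqrt{1-z}\,\cosh\vartheta}.\tag{22}
$$

The powers of $z$ have cancelled in (22), so $x$ stays finite and nonzero as $z\to0$. This is the source of regularity: the auxiliary metric never reaches its singularity at $x=0$.

We now verify the hypotheses of (14) on the whole interval. Let $D=(1-z)\,d/dz$, so that

$$
Dk=z^3(1-z)(8-9z),\qquad D\sinh\vartheta=\tfrac12\delta z^3\sqrt{1-z}\,(8-9z).
$$

For upper bounds, use $8-9z\le8(1-z)$ together with $z^3(1-z)^2\le108/3125$ and $z^2(1-z)\le4/27$. Negative values occur only for $z>8/9$, where $(1-z)(9z-8)\le1/36$ and $\sqrt{1-z}\,(9z-8)\le1/3$. Both $k$ and $\vartheta$ peak at $z=8/9$. With (17) we obtain

$$
-\tfrac15\le k\le\tfrac1{20},\qquad-\tfrac1{36}\le Dk\le0.28,\qquad\sinh\vartheta\le0.053,\qquad|D\vartheta|\le0.058 .\tag{23}
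$$

It follows that $\psi\ge0.7$ and $N\le1.5$. Also $D\ln N=-\frac12+\tanh\vartheta\,D\vartheta-D\psi/\psi$ has modulus below $1$. Hence $|\eta N|$ and $|\eta DN|$ are at most $0.075$.

In both models $1+\nu k\ge0.8$ and $\nu Dk\ge-1/36$. Therefore $\sigma_i\ge0.725$, $D\sigma_2\ge-0.103$ and $|\epsilon P_i|\le0.175$. Finally,

$$
D\ln x^4=\frac12-(2+\tanh\vartheta)D\vartheta+\frac{2D\sigma_2}{\sigma_2}\ge0.5-0.12-0.29>0 .\tag{24}
$$

All the hypotheses hold, and $x$ increases from $x_0>0$ to infinity, with $x_0^4=\sigma_2(0)^2Q^2/(2\beta^2\delta)$. The bracket in (7) equals $z^2[\psi+2\eta N/(1+\epsilon P_1)]>0$, so the solution never meets another branch of that equation.

The exterior infinity is $z\to1$. There $\vartheta$ is analytic in $r^{-4}$, and $z=1$ is a simple root of $z^8(1-z)$. So $z=1-O(r^{-8})$ is analytic in $r^{-4}$, as are $u_i$, $P_i$ and $x/r$. Equations (9) and (10) give $u_i=1+O(r^{-4})$ and

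$$
\tilde\rho\equiv\frac{P_2}{u_2}-\Lambda=\frac{Q^2}{x^4}+O(x^{-8}).
$$

We fix the constant in $W$ by

$$
W(x)=x-\frac\Lambda3x^3+\int_x^\infty\tilde\rho(\xi)\,\xi^2d\xi .\tag{25}
$$

Then $A=1-2M/x+Q^2/x^2-\Lambda x^2/3+O(x^{-6})$ and $B=1-2M/r-\Lambda r^2/3+O(r^{-2})$. Model I is asymptotically AdS, Model II is asymptotically flat, and $M$ is the mass.

Horizons are the roots of $W(x)=2M$. In Model I, $P_1<0$ because $R<0$. In Model II, $dk/dz\ge-1$ and $k(1)=0$ give $k\le1-z\le N$, so $P_1=2\beta^2\delta z^2(\delta k-N)<0$ as well. By (12), $W$ is strictly convex, and it tends to $+\infty$. There are thus at most two horizons. For

$$
M>M_0\equiv\tfrac12W(x_0)
$$

there is exactly one, and it is nondegenerate. These black holes have no inner horizon.

### D. Singularity analysis from curvature invariants and geodesics

In the orthonormal frame adapted to (14), the Riemann tensor of $g_{\mu\nu}$ is diagonal, with sectional curvatures

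$$
K_1=-\frac{B_{yy}}2,\qquad K_2=-\frac{B_yr_y}{2r},\qquad K_3=K_2-\frac{Br_{yy}}r,\qquad K_4=\frac{1-Br_y^2}{r^2}.\tag{26}
$$

Every polynomial invariant of the Riemann tensor is a polynomial in the $K_i$. For example, the Kretschmann scalar is $4K_1^2+8K_2^2+8K_3^2+4K_4^2$. The $K_i$ are analytic for $0<z<1$, including at horizons, so only the two ends need attention.

Take $w=z$ at the inner end and $w=1/r$ at the outer end. In both cases

$$
r=\frac{a(w)}w,\qquad B=\frac{b(w)}{w^2},\qquad\partial_y=w^2c(w)\,\partial_w ,\tag{27}
$$

with $a,b,c$ analytic at $w=0$, $a(0)>0$ and $c(0)\ne0$. At the inner end this follows from (20)–(22), with $b=A/\sigma_1$ and $c=\sigma_1/x_z$; here $x_z(0)>0$ by (24). At the outer end it follows from the expansions in $r^{-4}$, which produce no logarithm in (25).

Each $y$ derivative raises the order in $w$ by one. Every term in (26) is therefore analytic at $w=0$, and all four $K_i$ tend to $-b(0)c(0)^2$. *The curvature invariants are bounded on the whole solution, for every $M$ and every $Q\neq0$.* The matter variables (6) and the eigenvalues $P_i$ are bounded too.

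At the inner end the common limit is

$$
K_i\longrightarrow\frac{2(M-M_0)\,\sigma_1(0)}{x_0\,x_z(0)^2}.\tag{28}
$$

For $M>M_0$ it is positive. The region behind the horizon is then a Kantowski–Sachs cosmology whose spheres grow without bound and whose curvature tends to that of de Sitter space.

We turn to geodesics. Equation (27) gives $y\sim-1/[c(0)w]$ at each end. So $y$ covers the whole real line, and $|B|\le C(1+y^2)$ for some constant $C$. Extend the solution across the zeros of $B$ in the standard way [20]: use the charts $v_\pm=t\pm\int dy/B$, where $v_+=v$, and add a Kruskal chart at each simple zero. All fields extend analytically.

A causal geodesic with energy $E$ and angular momentum $L$ obeys

$$
\dot y^2=E^2-B\Big(\kappa+\frac{L^2}{r^2}\Big),\tag{29}
$$

where $\kappa=1$ if it is timelike and $\kappa=0$ if it is null. Since $r$ has a positive minimum, the angular velocity is bounded and $|\dot y|\le C'(1+|y|)$. At the end of any finite parameter interval, $y$ therefore has a finite limit $y_*$. There are three cases.

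1. If $B(y_*)\ne0$, then $\dot t=E/B$ is bounded and the geodesic continues.
2. If $B(y_*)=0$ and $E\neq0$, then $\dot y\to\pm E$. One of $\dot v_\pm=(\kappa+L^2/r^2)/(E\mp\dot y)$ is bounded, and the geodesic crosses the horizon in that chart.
3. If $B(y_*)=0$ and $E=0$, the geodesic either generates the horizon or has constant $t$. Generators are complete, with a Kruskal coordinate as affine parameter at a simple zero and $v_\pm$ at a degenerate one. A geodesic of constant $t$ can reach only a simple zero in finite parameter, by (29), and it then passes through the bifurcation sphere.

*The extended space-time is therefore timelike and null geodesically complete, for every $M$ and every $Q\ne0$.*

## IV. Thermodynamics of the model

Let $x_h$ be the outer horizon. Since $u_i\to1$ at infinity, $\partial_v$ has the usual normalization. The Hawking temperature and the electric potential are

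$$
T_H=\frac{B_y}{4\pi}\bigg|_h=\frac{W'(x_h)}{4\pi x_h}=\frac{1-r^2P_2}{4\pi x}\bigg|_h,\qquad\Phi=\int_{y_h}^\infty\mathcal E\,dy .\tag{30}
$$

The mass is $M=\frac12W(x_h,Q)$, so $\partial M/\partial x_h=2\pi x_hT_H$.

For the charge derivative, note that $\tilde\rho$ depends only on $z$, and by (22) $z$ depends only on $x/\sqrt{|Q|}$. Hence $2Q\,\partial_Q\tilde\rho=-x\tilde\rho'$ at fixed $x$. Equation (13) can be written $(x^2P_2/u_2)'=2xP_1/u_1$. Together with (6) and (8), it gives

$$
-x\tilde\rho'=2\Big(\frac{P_2}{u_2}-\frac{P_1}{u_1}\Big)=\frac{2(\rho+p)}{u_1u_2}=\frac{4Q\mathcal E}{x^2u_1}.\tag{31}
$$

From (25) we then find $\partial M/\partial Q=\int_{x_h}^\infty\mathcal E\,dx/u_1=\Phi$. The first law holds exactly:

$$
dM=T_H\,dS+\Phi\,dQ,\qquad S=\pi x_h^2=\pi r_h^2\,(\varphi+\epsilon P_2)\big|_h .\tag{32}
$$

The entropy is one quarter of the horizon area in the auxiliary metric, as one expects from the Noether-charge approach to Palatini theories [21]. Unlike the value $\pi r_h^2$ reported in [16], it receives corrections from both the $F(R)$ term and the BI determinant. At fixed charge it is bounded below by $\pi x_0^2$.

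Using (12), the heat capacity at fixed charge is

$$
C_Q=T_H\Big(\frac{\partial S}{\partial T_H}\Big)_Q=-2\pi x^2\,\frac{1-r^2P_2}{1-r^2P_2+2x^2P_1/u_1}\bigg|_h .\tag{33}
$$

For large black holes $C_Q\simeq2\pi x_h^2$ in Model I, which is locally stable at fixed charge, and $C_Q\simeq-2\pi x_h^2$ in Model II. By (31), $\tilde\rho$ decreases to zero and so is positive. In Model II this gives $W'<1$, and hence a maximum temperature at each charge: $T_H<1/(4\pi x_0)$.

## V. Conclusion

We have solved the static, spherically symmetric equations of BI-$f(R)$ gravity for any function $F$ and any source of electromagnetic type, on the branch that contains the EiBI solutions and the conformal ansatz. The vacuum black hole of [16] is a special case, which differs from Schwarzschild–(A)dS only when $F$ is quadratic.

With BI electrodynamics, the models (15) and (16) give black holes that have both bounded curvature and complete causal geodesics. No relation between mass and charge is needed, and no inner horizon appears for $M>M_0$. The solutions satisfy the first law with the entropy (32).

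These results have limits. The charge must be nonzero, because the neutral solution is Schwarzschild–(A)dS. The functions (15) and (16) were chosen for the purpose, and Model II corresponds to a multivalued $F$. In both models (19) bounds $|T|$ along the solution, and in Model I that bound is set by $|\Lambda|$. The curvature bound depends on $M$ and $Q$. Completeness refers to $g_{\mu\nu}$, the metric to which matter couples; the auxiliary metric is regular but reaches $x_0$ at finite affine distance. We have not studied dynamical stability, rotation or formation by collapse, which are the natural next problems.

## Data availability

All results are analytic. No data or numerical computations were used.
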